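\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\len}{\lambda}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\h}{h}

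\begin{document}

\title[Noncommutative crepant resolutions of complete intersections]{Vanishing of Ext and noncommutative crepant resolutions of $\QQ$-factorial complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an isolated complete intersection singularity over $\CC$ of dimension at least three. We prove that if $R$ is $\QQ$-factorial, then it has no noncommutative crepant resolution. In dimension three this was known for hypersurfaces, by a theorem of Dao. We also prove Dao's conjecture on Cohen--Macaulay endomorphism rings for three-dimensional complex complete intersections with rational singularities. The proofs use an additive function over simple singularities of even dimension, obtained by correcting a truncated Euler characteristic with the inverse Cartan matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a normal Gorenstein domain, and let $M$ be a nonzero reflexive $R$-module. Following Van den Bergh \cite{VdB}, the algebra $\End_R(M)$ is a \emph{noncommutative crepant resolution} (NCCR) of $R$ if it is a maximal Cohen--Macaulay $R$-module and has finite global dimension. A basic problem is to decide which singularities have one. Gorenstein quotient singularities do, and they are $\QQ$-factorial, so a small class group is in general no obstruction.

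Dao discovered that it is an obstruction for hypersurfaces: a three-dimensional $\QQ$-factorial isolated hypersurface singularity has no NCCR, even though it may have a crepant resolution \cite{Da1}. Iyama and Wemyss used his result in their study of $\QQ$-factorial terminalizations \cite{IW}. Dao went on to conjecture an extension to complete intersections \cite{Da2}. It says that, over a three-dimensional local complete intersection, a reflexive module $M$ is free if it is locally free on the punctured spectrum, its class in the rational reduced Grothendieck group is zero, and $\End_R(M)$ is maximal Cohen--Macaulay. In dimension at least four, \v{C}esnavi\v{c}ius proved the analogous statement without any condition on the class \cite{Ce}, so there an isolated complete intersection singularity never has an NCCR. To our knowledge, the existence of NCCRs has remained open for $\QQ$-factorial isolated complete intersections of dimension three that are not hypersurfaces.

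In this paper we settle the remaining case. The result takes the form of a purity theorem.

\begin{thm}\label{A}
Let $R$ be a normal domain of finite type over $\CC$ that is locally a complete intersection. Assume $\End_R(M)$ is an NCCR of $R$ and the determinant of $M$ is $\QQ$-Cartier. Then every irreducible component of the singular locus of $R$ has codimension two.

In particular, if $R$ is singular, $\QQ$-factorial and regular in codimension two, then $R$ has no NCCR.
\end{thm}

The version for complete local rings is Corollary \ref{complete}. By a theorem of Stafford and Van den Bergh \cite{SV}, a ring with an NCCR as above has rational singularities. We prove Dao's conjecture for these rings, in a stronger form which involves only $\Ext^1$ and the determinant.

\begin{thm}\label{B}
Let $R$ be the local ring at a closed point of a complex threefold with rational singularities, or the completion of such a ring. Assume $R$ is a complete intersection. Let $M$ be a reflexive $R$-module that is locally free on the punctured spectrum and whose determinant is torsion in $\Cl(R)$. If $\Ext^1_R(M,M)=0$, then $M$ is free. In particular, if $\End_R(M)$ is maximal Cohen--Macaulay, then $M$ is free.
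\end{thm}

We make no claim about Dao's conjecture for complete intersections that are not rational; that case is not needed for Theorem \ref{A}.

Dao's argument for hypersurfaces uses Hochster's theta pairing \cite{Ho}, whose counterpart for $\Ext$ is Buchweitz's Herbrand difference \cite{Bu}. When the pairing is zero, one vanishing $\Tor$ forces all later ones to vanish \cite{Da3}. In codimension $c$, the generalized Herbrand difference of Celikbas and Dao gives a similar conclusion from $c$ consecutive vanishing $\Ext$ modules \cite[Theorem 4.2]{CD}. An NCCR supplies only one, so this is not enough when $c\geq 2$.

Our argument has two parts. First, a rational complete intersection threefold is locally a Cartier divisor in a fourfold $S$ that is smooth or has a simple (ADE) singularity. We deduce this from a theorem of Chen, Dirks, Musta\c{t}\u{a} and Olano on minimal exponents \cite{CDMO}. Second, over such an $S$ the failure of a truncated Euler characteristic to be additive is measured exactly by the inverse Cartan matrix. The entries of that matrix are positive, and this gives a positive lower bound for the length of a single $\Ext$ module over the threefold.

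Section \ref{prelim} collects the results we quote and constructs $S$. In Section \ref{function} we define the additive function and show that it vanishes on modules of small dimension. Section \ref{main} contains the vanishing results, the proofs of Theorems \ref{A} and \ref{B}, and examples.

\section{Notation and Preliminary Results}\label{prelim}

Apart from endomorphism rings, all rings are commutative and Noetherian, and all modules are finitely generated. We write $\len(M)$ for the length of $M$ and $\Omega^nM$ for an $n$th syzygy of $M$, which is well defined up to free summands. We abbreviate maximal Cohen--Macaulay to MCM. A module over a local ring is a \emph{vector bundle} if it is locally free on the punctured spectrum.

Let $R$ be a normal domain. For a module $M$ of rank $r$ we denote its determinant by $\cl(M)\in\Cl(R)$; if $M$ is torsion-free, this is the class of $(\bigwedge^rM)^{**}$. The function $\cl$ is additive on short exact sequences \cite[VII.4.7]{Bo}. The determinant is \emph{$\QQ$-Cartier} if $\cl(M_\fp)$ is torsion for every prime $\fp$, and $R$ is \emph{$\QQ$-factorial} if every $\Cl(R_\fp)$ is a torsion group. By Bourbaki's theorem \cite[VII.4.9]{Bo}, each nonzero torsion-free module $M$ fits into an exact sequence $0\to F\to M\to I\to 0$, where $F$ is free and $I$ is a nonzero ideal. If $\cl(M)=0$, then $I^{**}$ is principal, so we can take $I$ to be contained in no prime of height one.

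We will use the following known results.

\begin{thm}[\cite{SV}]\label{rational}
A normal Gorenstein domain of finite type over $\CC$ that has an NCCR has rational singularities.
\end{thm}

\begin{thm}\label{known}
Let $R$ be a local complete intersection, and let $M$ be a reflexive $R$-module. Then $M$ is free in each of the following cases:
\begin{enumerate}
\item $R$ is regular and $\End_R(M)$ is MCM \cite[Theorem 4.4]{AG}.
\item $\dim R\geq 4$, $M$ is a vector bundle, and $\End_R(M)$ is MCM \cite{Ce}.
\item $M$ is MCM and $\Ext^2_R(M,M)=0$ \cite[Theorem 4.2]{AB}.
\end{enumerate}
\end{thm}

\begin{prop}[see {\cite[Proposition 2.3]{CD}}]\label{change}
Let $R=S/(g)$, where $g$ is a non-zerodivisor of $S$. For $R$-modules $M$ and $N$ there is a long exact sequence
\[
\cdots\to\Ext^{i-2}_R(M,N)\to\Ext^i_R(M,N)\to\Ext^i_S(M,N)\to\Ext^{i-1}_R(M,N)\to\Ext^{i+1}_R(M,N)\to\cdots.
\]
\end{prop}

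The next lemma is standard.

\begin{lem}\label{depth}
Let $(R,\fm)$ be a Cohen--Macaulay local ring of dimension three, and let $M$ be a reflexive vector bundle. If $\End_R(M)$ is MCM, then $\Ext^1_R(M,M)=0$.
\end{lem}

\begin{proof}
An exact sequence $0\to\Omega M\to F\to M\to 0$ with $F$ free gives exact sequences
\begin{gather*}
0\to\End_R(M)\to\Hom_R(F,M)\to B\to 0,\\
0\to B\to\Hom_R(\Omega M,M)\to\Ext^1_R(M,M)\to 0.
\end{gather*}
Both middle terms have depth at least two. The first sequence therefore gives $H^1_\fm(B)=0$, and the second gives $H^0_\fm(\Ext^1_R(M,M))=0$. But $\Ext^1_R(M,M)$ has finite length, as $M$ is a vector bundle.
\end{proof}

A \emph{simple singularity} of dimension $d$ is a ring $\CC[[x_0,\dots,x_d]]/(W)$ with $W$ of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. It is an isolated singularity, and a normal domain if $d\geq2$. For $d=2$ the following theorem is Auslander's form of the McKay correspondence \cite{Au2}. Kn\"orrer periodicity \cite{Kn} extends it to all even dimensions; see \cite[Chapters 10 and 12]{Yo}.

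\begin{thm}\label{McKay}
Let $S$ be a simple singularity of even dimension $d\geq 2$. Up to isomorphism there are only finitely many nonfree indecomposable MCM $S$-modules $X_1,\dots,X_r$, and the almost split sequences have the form
\[
0\to X_i\to E_i\to X_i\to 0.
\]
If $a_{ij}$ is the multiplicity of $X_j$ as a summand of $E_i$, then $C=(2\delta_{ij}-a_{ij})$ is the Cartan matrix of a connected simply laced Dynkin diagram. In particular $C$ is invertible, and all entries of $C^{-1}$ are positive.
\end{thm}

Let $D$ be a reduced hypersurface in a smooth complex variety. Its \emph{minimal exponent} $\widetilde\alpha(D)$ is the negative of the largest root of $b_D(s)/(s+1)$, where $b_D$ is the Bernstein--Sato polynomial. It is $\infty$ if $D$ is smooth. We need only the following properties.

\begin{thm}\label{exponent}
Let $Y$ be a smooth complex variety.
\begin{enumerate}
\item Suppose $f,g\in\mathcal O(Y)$ define a subscheme of pure codimension two with rational singularities. Then the hypersurface $D=V(f+tg)\subseteq Y\times\Aff^1$ has $\widetilde\alpha(D)>2$.
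\item If $D\subseteq Y\times\Aff^1$ has $\widetilde\alpha(D)>2$, then its fiber $D_t\subseteq Y$ has $\widetilde\alpha(D_t)>2$ for general $t\in\CC$.
\item If $\dim Y=5$ and $D\subseteq Y$ has $\widetilde\alpha(D)>2$, then every isolated singular point of $D$ is simple.
\end{enumerate}
\end{thm}

\begin{proof}
(1) It is proved in \cite[Theorem 1.1 and Corollary 1.7]{CDMO} that a complete intersection $V(f_1,\dots,f_c)\subseteq Y$ has rational singularities if and only if the hypersurface $\sum y_if_i=0$ in $Y\times(\Aff^c\smallsetminus 0)$ has minimal exponent greater than $c$. Take $c=2$. Where $y_1\neq0$, this hypersurface is the product of $D$ with $\Aff^1\smallsetminus0$, by the substitution $t=y_2/y_1$.

(2) For rational $0<\alpha\leq1$, the Hodge ideal $I_2(\alpha D)$ is trivial if and only if $\widetilde\alpha(D)\geq2+\alpha$ \cite[Corollary C]{MP2}. Hodge ideals commute with restriction to a general member of a base point free linear system \cite[Theorem 13.1]{MP1}.

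(3) An isolated hypersurface singularity that is not simple is adjacent to one of the parabolic singularities $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ \cite[\S15]{AGV}. These are quasi-homogeneous, so their minimal exponent is the sum of the weights, which in five variables is $2$. The minimal exponent is lower semicontinuous in families (see \cite{St} and \cite[Theorem E]{MP2}), so a non-simple singularity has minimal exponent at most $2$.
\end{proof}

\begin{prop}\label{embed}
Let $Z$ be a complex threefold that is locally a complete intersection and has rational singularities, and let $z\in Z$ be a closed point. Then $\widehat{\mathcal O}_{Z,z}\cong S/(g)$, where $S$ is either a power series ring over $\CC$ in four variables or a simple singularity of dimension four.
\end{prop}

\begin{proof}
Let $(A,\fm)$ be any local ring of $Z$, of dimension $\delta\geq1$ and embedding dimension $\delta+c$. We first recall why $c<\delta$. Let $J$ be a minimal reduction of $\fm$. The Brian\c{c}on--Skoda theorem of Lipman and Teissier \cite{LT} gives $\fm^\delta\subseteq\overline{J^\delta}\subseteq J$. On the other hand, $A/J$ is an Artinian complete intersection of embedding dimension $c$. Its socle is generated by the determinant of a $c\times c$ matrix with entries in $\fm$, so $\fm^c\not\subseteq J$. Hence $c<\delta$.

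Thus $c\leq 2$ at $z$. If $c\leq1$, we can take $S$ regular, so assume $c=2$. After shrinking $Z$, write $Z=V(f,g)$ in a smooth affine variety $Y$ of dimension five. Set $D_t=V(f+tg)\subseteq Y$.

We claim that $D_t$ has finitely many singular points for general $t\in\CC$. It is smooth away from $Z$ by Bertini's theorem. It is smooth at the smooth points of $Z$, where $df$ and $dg$ are linearly independent. Since $Z$ is normal, it remains to consider the generic points $\eta$ of the finitely many curves in the singular locus of $Z$. By the first paragraph, $\mathcal O_{Z,\eta}$ has embedding dimension at most three, whereas $\dim\mathcal O_{Y,\eta}=4$. So $df$ and $dg$ do not both vanish at $\eta$, and $df+t\,dg$ vanishes there for at most one $t$. This proves the claim.

For general $t$ we also have $\widetilde\alpha(D_t)>2$, by parts (1) and (2) of Theorem \ref{exponent}. By part (3), the ring $S=\widehat{\mathcal O}_{D_t,z}$ is a simple singularity. Finally $S/(g)=\widehat{\mathcal O}_{Z,z}$.
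\end{proof}

\section{Truncated Euler characteristics and a secondary Herbrand function}\label{function}

Throughout this section, $S$ is a power series ring over $\CC$ or a simple singularity, of even dimension $d\geq2$. We use the notation of Theorem \ref{McKay}. If $S$ is regular we take $r=0$, so that the vectors below are empty and the pairing is zero.

Syzygies in this section are taken over $S$. For an $S$-module $N$, let $m(N)\in\ZZ_{\geq0}^r$ be the column vector whose $i$th entry $m_i(N)$ is the multiplicity of $X_i$ in the MCM module $\Omega^dN$. Then $m(N)=0$ if and only if $\pd_SN<\infty$. Since $\Omega^2X_i\cong X_i$ \cite{Ei}, we have $m(\Omega^2N)=m(N)$, and for MCM $N$ the number $m_i(N)$ is the multiplicity of $X_i$ in $N$ itself. Set
\[
\langle M,N\rangle=m(M)^{\mathsf T}C^{-1}m(N)\in\QQ.
\]
By Theorem \ref{McKay},
\begin{equation}\label{positive}
\langle M,N\rangle\geq0,\ \text{ with equality if and only if $\pd_SM<\infty$ or $\pd_SN<\infty$.}
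\end{equation}

\begin{dfn}\label{defn}
Let $M$ and $N$ be $S$-modules with $\len(M\otimes_SN)<\infty$. For $n\geq0$ put
\[
e_n(M,N)=\sum_{i=0}^n(-1)^{n-i}\len(\Ext^i_S(M,N)),
\]
and for $n>d$ put
\[
\h_n(M,N)=e_n(M,N)-\langle\Omega^nM,N\rangle.
\]
\end{dfn}

For large even $n$, the Herbrand difference of $(M,N)$ is $e_n(M,N)-e_{n-2}(M,N)$. It is additive, but $e_n$ is not. The correction term in $\h_n$ resembles the one in Mumford's intersection numbers on a normal surface \cite{Mu}. To see that it restores additivity, we express a short exact sequence in terms of almost split sequences. The formula goes back to Auslander \cite{Au1}; see also \cite[Chapter 13]{Yo}. We include a proof.

\begin{lem}\label{defect}
Let $0\to N_1\to N_2\to N_3\to0$ be an exact sequence of MCM $S$-modules. For an MCM module $X$, let $F(X)$ be the cokernel of $\Hom_S(X,N_2)\to\Hom_S(X,N_3)$. Then
\[
\len(F(X))=\langle X,N_1\rangle-\langle X,N_2\rangle+\langle X,N_3\rangle.
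\]
\end{lem}

\begin{proof}
The functor $F$ is additive and vanishes on free modules. Its values have finite length, because $F(X)\subseteq\Ext^1_S(X,N_1)$ and $X$ is a vector bundle. Let $v$ be the vector with entries $v_i=\len(F(X_i))$.

Fix $i$, and form the $3\times3$ double complex of homomorphisms from $X_i\to E_i\to X_i$ to $N_1\to N_2\to N_3$. With the first argument fixed at $X\in\{X_i,E_i\}$, the only homology is $F(X)$, at the right end. With the second argument fixed, we get
\[
0\to\Hom_S(X_i,N_j)\to\Hom_S(E_i,N_j)\to\Hom_S(X_i,N_j)\to0,
\]
whose only homology is again at the right end. That homology has length $m_i(N_j)$. Indeed, a map from $X_i$ to an indecomposable MCM module extends to $E_i$ if and only if it is not an isomorphism, and the local ring $\End_S(X_i)$ has residue field $\CC$.

Computing the Euler characteristic of the total complex in both ways gives
\[
m_i(N_1)-m_i(N_2)+m_i(N_3)=2\len(F(X_i))-\len(F(E_i))=(Cv)_i.
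\]
Hence $v=C^{-1}\bigl(m(N_1)-m(N_2)+m(N_3)\bigr)$. Since $\len(F(X))=m(X)^{\mathsf T}v$, the lemma follows.
\end{proof}

\begin{prop}\label{additive}
Let $0\to N_1\to N_2\to N_3\to0$ be an exact sequence of $S$-modules, and let $M$ be an $S$-module with $\len(M\otimes_SN_2)<\infty$. Then for every $n>d$,
\[
\h_n(M,N_2)=\h_n(M,N_1)+\h_n(M,N_3).
\]
\end{prop}

\begin{proof}
Let $B$ be the image of the connecting map $\Ext^n_S(M,N_3)\to\Ext^{n+1}_S(M,N_1)$. Counting lengths in the long exact sequence up to $B$ gives
\begin{equation}\label{error}
e_n(M,N_1)-e_n(M,N_2)+e_n(M,N_3)=\len(B).
\end{equation}
By the horseshoe lemma there is an exact sequence $0\to N_1'\to N_2'\to N_3'\to0$, where $N_j'$ is a $d$th syzygy of $N_j$. Since $\Ext^i_S(M,S)=0$ for $i>d$, dimension shifting gives isomorphisms $\Ext^i_S(M,N_j)\cong\Ext^{i+d}_S(M,N_j')$ for $i>d$. They commute with the connecting maps up to sign. So $B$ is isomorphic to the image of
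\[
\Ext^{n+d}_S(M,N_3')\to\Ext^{n+d+1}_S(M,N_1').
\]
Put $X=\Omega^{n+d}M$. The source of this map is a quotient of $\Hom_S(X,N_3')$, and the target is $\Ext^1_S(X,N_1')$. Thus $B$ is isomorphic to the image of the connecting map $\Hom_S(X,N_3')\to\Ext^1_S(X,N_1')$, which is the cokernel of $\Hom_S(X,N_2')\to\Hom_S(X,N_3')$.

As $d$ is even, $m(X)=m(\Omega^nM)$ and $m(N_j')=m(N_j)$. Lemma \ref{defect} therefore gives
\[
\len(B)=\langle\Omega^nM,N_1\rangle-\langle\Omega^nM,N_2\rangle+\langle\Omega^nM,N_3\rangle.
\]
Subtracting this from \eqref{error} completes the proof.
\end{proof}

\begin{thm}\label{zero}
Let $M$ and $N$ be $S$-modules with $\len(M\otimes_SN)<\infty$. Assume $\dim M\leq1$ and $\dim N\leq d-2$. Then $\h_n(M,N)=0$ for every $n>d$.
\end{thm}

\begin{proof}
The support of $M$ contains finitely many non-maximal primes. Let $T$ be the set of nonzero elements of $S$ lying in none of them, and let $\mathcal A$ be the Serre subcategory of $S$-modules $L$ with $T^{-1}L=0$. Every $L\in\mathcal A$ is a torsion module with $\len(M\otimes_SL)<\infty$, and $N\in\mathcal A$ by prime avoidance. By Proposition \ref{additive}, $\h_n(M,-)$ induces a homomorphism $K_0(\mathcal A)\to\QQ$. So it is enough to show that $[N]$ is torsion in $K_0(\mathcal A)$.

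The ring $T^{-1}S$ is a regular semilocal domain, so $G_1(T^{-1}S)=K_1(T^{-1}S)=(T^{-1}S)^\times$. The localization sequence \cite[\S5]{Qu} thus gives an exact sequence
\[
(T^{-1}S)^\times\xrightarrow{\ \partial\ }K_0(\mathcal A)\longrightarrow G_0(S),
\]
where $\partial(a/b)=[S/aS]-[S/bS]$ for $a,b\in T$. The group $G_0(S)/\ZZ[S]$ is generated by the classes $[X_i]$, and the almost split sequences make it a quotient of the finite group $\ZZ^r/C\ZZ^r$. Hence every module of rank zero has torsion class in $G_0(S)$. It follows that
\[
s[N]=[S/aS]-[S/bS]\quad\text{in }K_0(\mathcal A)
\]
for some $s\geq1$ and $a,b\in T$.

For each prime $\fp$ of height one, $L\mapsto\len(L_\fp)$ is additive on $\mathcal A$. It vanishes on $N$, since $\dim N\leq d-2$. So $a$ and $b$ have the same divisor. As $S$ is normal, $aS=bS$, and therefore $s[N]=0$.
\end{proof}

\begin{eg}
Let $S=\CC[[x_0,\dots,x_4]]/(x_0^2+\dots+x_4^2)$, and let $M=N=\CC$. The modules $\Ext^i_S(\CC,\CC)$ have lengths $1,5,11,15,16,16,\dots$, so $e_n(\CC,\CC)=8$ for $n>4$. Here $r=1$, $C=(2)$, and $X_1$ has four generators. Thus $m(\Omega^n\CC)=4$ for all $n$, and $\langle\Omega^n\CC,\CC\rangle=4\cdot\frac12\cdot4=8$, as the theorem predicts.
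\end{eg}

\section{Vanishing Results and Noncommutative Resolutions}\label{main}

We now pass from $S$ to a Cartier divisor in $S$. The technique of combining an additive function with the change of rings sequence is that of \cite{Da3} and \cite[Section 4]{CD}. The additional input here is the positivity \eqref{positive}.

\begin{thm}\label{rigid1}
Let $S$ be a power series ring over $\CC$ or a simple singularity, of even dimension $d\geq2$, and let $R=S/(g)$ for a nonzero nonunit $g$. Let $M$ and $N$ be $R$-modules with $\len(M\otimes_RN)<\infty$, $\dim M\leq1$ and $\dim N\leq d-2$. If $\Ext^n_R(M,N)=0$ for some $n>d$, then $\Ext^i_R(M,N)=0$ for all $i\geq n$.
\end{thm}

\begin{proof}
Let $b_i=\len(\Ext^i_R(M,N))$, and let $\rho_i$ be the length of the image of the map $\Ext^{i-2}_R(M,N)\to\Ext^i_R(M,N)$ in Proposition \ref{change}. That sequence gives
\[
\len(\Ext^i_S(M,N))=(b_i-\rho_i)+(b_{i-1}-\rho_{i+1})=(b_i-\rho_{i+1})+(b_{i-1}-\rho_i).
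\]
Since $b_{-1}=\rho_0=0$, the sum defining $e_i(M,N)$ telescopes to $b_i-\rho_{i+1}$. By Theorem \ref{zero},
\begin{equation}\label{key}
b_i=\rho_{i+1}+\langle\Omega_S^iM,N\rangle\qquad\text{for all }i>d.
\end{equation}
If $b_n=0$, then \eqref{key} and \eqref{positive} show that $M$ or $N$ has finite projective dimension over $S$. The last term of \eqref{key} is then zero for every $i$. Hence $b_i=\rho_{i+1}\leq b_{i-1}$ for all $i>d$, and so $b_i=0$ for all $i\geq n$.
\end{proof}

\begin{thm}\label{rigid2}
Let $R=S/(g)$ be as in Theorem \ref{rigid1} with $d=4$, and assume $R$ is normal. Let $X$ and $Y$ be MCM vector bundles over $R$ such that $\cl(X)$ is torsion. If $\Ext^n_R(X,Y)=0$ for some $n\geq1$, then $\Ext^i_R(X,Y)=0$ for all $i\geq n$.
\end{thm}

\begin{proof}
Replacing $X$ by a direct sum of copies of itself, we may assume $\cl(X)=0$. Since $R$ is Gorenstein, there is an exact sequence $0\to X\to F\to X'\to0$ with $F$ free and $X'$ MCM. Then $\cl(X')=0$. Moreover $X'$ is a vector bundle, because at each non-maximal prime it is MCM of finite projective dimension. We have $\Ext^i_R(X,Y)\cong\Ext^{i+1}_R(X',Y)$ for $i\geq1$. After repeating this step we may assume $n\geq4$. We may also assume that $X$ and $Y$ are nonzero.

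Choose a Bourbaki sequence $0\to F_1\to X\to I\to0$ with $F_1$ free and $\dim R/I\leq1$. Let $T$ be the set of nonzero elements of $R$ outside the finitely many non-maximal primes containing $I$. Then $T^{-1}Y$ is a projective module over a semilocal domain, so it has a basis consisting of elements of $Y$. These elements generate a free submodule $F_2\subseteq Y$, and $N=Y/F_2$ satisfies $T^{-1}N=0$. Therefore $\dim N\leq2$ and $\len(R/I\otimes_RN)<\infty$.

Since $\Ext^i_R(X,R)=0$ for $i\geq1$, we have for all $i\geq2$
\[
\Ext^i_R(X,Y)\cong\Ext^i_R(X,N)\cong\Ext^i_R(I,N)\cong\Ext^{i+1}_R(R/I,N).
\]
Now apply Theorem \ref{rigid1} to the pair $(R/I,N)$ in degree $n+1>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{depth} it suffices to prove the first assertion. The hypotheses on $M$ pass to the completion, which is again normal, and freeness descends from it. So by Proposition \ref{embed} we may assume that $R$ is as in Theorem \ref{rigid2}.

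Choose an exact sequence $0\to X\to F\to M\to0$ with $F$ free. As $M$ is reflexive, it has depth at least two, so $X$ is MCM. Also $X$ is a vector bundle, and $\cl(X)=-\cl(M)$ is torsion. Consider the exact sequence
\[
\Ext^1_R(M,M)\to\Ext^2_R(M,X)\to\Ext^2_R(M,F).
\]
The first term is zero by hypothesis. The last term is isomorphic to $\Ext^1_R(X,F)=0$. Hence $\Ext^1_R(X,X)\cong\Ext^2_R(M,X)=0$. Theorem \ref{rigid2} gives $\Ext^2_R(X,X)=0$, so $X$ is free by Theorem \ref{known}(3).

Thus $\pd_RM\leq1$, and so $\Ext^1_R(M,R)\otimes_RM\cong\Ext^1_R(M,M)=0$. By Nakayama's lemma $\Ext^1_R(M,R)=0$. The sequence $0\to X\to F\to M\to0$ therefore splits, and $M$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\fp$ be the generic point of a component of the singular locus. Since $R$ is normal, $\fp$ has height at least two. Suppose its height is at least three. We will show that $M_\fp$ is free. Then $\End_R(M)_\fp$ is a matrix ring over $R_\fp$ of finite global dimension, so $R_\fp$ is regular, which is a contradiction.

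The ring $R_\fq$ is regular for each prime $\fq\subsetneq\fp$, so $M_\fp$ is a vector bundle by Theorem \ref{known}(1). If $\fp$ has height at least four, then $M_\fp$ is free by Theorem \ref{known}(2).

Assume $\fp$ has height three. By Theorem \ref{rational}, $R$ has rational singularities, and by Lemma \ref{depth}, $\Ext^1_{R_\fp}(M_\fp,M_\fp)=0$. Choose $t_1,\dots,t_s\in R$ whose images form a transcendence basis of the residue field of $\fp$ over $\CC$, and put $K=\CC(t_1,\dots,t_s)$. Then $R_\fp$ is the local ring at a closed point of the three-dimensional $K$-variety $\Spec(R\otimes_{\CC[t_1,\dots,t_s]}K)$. Let $R'$ be a localization of $R_\fp\otimes_K\overline K$ at a maximal ideal. It is faithfully flat over $R_\fp$, and its closed fiber has dimension zero.

Rational singularities and complete intersections are preserved by localization and by extension of the ground field. The field $\overline K$ is isomorphic to $\CC$. So $R'$ and $M_\fp\otimes_{R_\fp}R'$ satisfy the hypotheses of Theorem \ref{B}. Hence $M_\fp\otimes_{R_\fp}R'$ is free, and so is $M_\fp$.
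\end{proof}

\begin{cor}\label{complete}
Let $R$ be a complete local $\CC$-algebra with residue field $\CC$ and of dimension at least three. Assume $R$ is a non-regular complete intersection with an isolated singularity. If $\End_R(M)$ is an NCCR of $R$, then $\dim R=3$ and $\cl(M)$ has infinite order. In particular, if $\Cl(R)$ is torsion, then $R$ has no NCCR.
\end{cor}

\begin{proof}
The module $M$ is not free, since $R$ is not regular. By Theorem \ref{known} it is a vector bundle and $\dim R=3$.

An isolated singularity is algebraizable \cite[Theorem 3.8]{Ar}, and a vector bundle over the completion of a Henselian local ring descends to that ring \cite[Th\'eor\`eme 3]{El}. So there are a $\CC$-algebra $A$ of finite type, a maximal ideal $\fm$ of $A$ and an $A$-module $L$ whose $\fm$-adic completions are $R$ and $M$. After inverting an element outside $\fm$, we may assume that $A$ is a domain, and that away from $\fm$ the ring $A$ is regular and $L$ is locally free.

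Normality, the complete intersection property, reflexivity, depth and the global dimension of $\End_A(L)_\fm$ can all be tested after completion. Hence $A$ is as in Theorem \ref{A}, and $\End_A(L)$ is an NCCR of $A$. The singular locus of $A$ has codimension three, so $\cl(L_\fm)$ has infinite order. The map $\Cl(A_\fm)\to\Cl(R)$ is injective, so $\cl(M)$ has infinite order as well.
\end{proof}

For hypersurfaces, the next characterization is due to Dao and to Iyama and Wemyss \cite{Da1,Da2,IW}.

\begin{cor}\label{factorial}
Let $R$ be as in Theorem \ref{B}, and assume that $R$ has an isolated singularity. The following are equivalent:
\begin{enumerate}
\item $R$ is factorial.
\item $R$ is $\QQ$-factorial.
\item Every reflexive $R$-module $M$ such that $\End_R(M)$ is MCM is free.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Reflexive modules over regular local rings of dimension at most two are free, so every reflexive $R$-module is a vector bundle. Thus (2) implies (3) by Theorem \ref{B}. Finally, $\End_R(I)\cong R$ for every divisorial ideal $I$, so (3) implies (1).
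\end{proof}

\begin{cor}
Let $Y\subseteq\mathbb P^4_\CC$ be a smooth del Pezzo surface of degree four, and let $\mathcal E$ be a locally free sheaf on $Y$ whose first Chern class is a rational multiple of the hyperplane class. If $H^1(Y,\mathcal E\otimes\mathcal E^\vee(j))=0$ for all $j\in\ZZ$, then $\mathcal E$ is a direct sum of line bundles $\mathcal O_Y(a)$.
\end{cor}

\begin{proof}
The cone over $Y$ is an intersection of two quadrics with an isolated rational singularity. Its local ring $R$ at the vertex has class group $\Pic(Y)/\ZZ[\mathcal O_Y(1)]$. The graded module $M=\bigoplus_jH^0(Y,\mathcal E(j))$ is reflexive and has torsion determinant. Its endomorphism ring is $\bigoplus_jH^0(Y,\mathcal E\otimes\mathcal E^\vee(j))$, which is MCM by hypothesis. By Theorem \ref{B}, $M$ is free at the vertex, hence free as a graded module.
\end{proof}

Here is a ring to which none of the earlier obstructions in \cite{Ce,Da1,SV} applies.

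\begin{eg}
Let $q_1=x_1^2+x_2^2+x_3^2$ and $q_2=x_1^2+2x_2^2+3x_3^2$, and set
\[
R=\CC[x_1,x_2,x_3,y,z]/(y^3-q_1,\ z^5-q_2).
\]
The Jacobian matrix has rank two wherever two coordinates are nonzero, so the origin is the only singular point. It has embedding dimension five. With $\deg x_i=15$, $\deg y=10$ and $\deg z=6$, the $a$-invariant is $60-61<0$, so the singularity is rational \cite{Wa}.

We check that $R$ is factorial by using Nagata's criterion twice. In $A=\CC[x_1,x_2,x_3,y]/(y^3-q_1)$ the element $y$ is prime. The substitution $x_i=yx_i'$ identifies $A[1/y]$ with $\CC[x_1',x_2',x_3',1/q_1(x')]$, so $A$ is factorial. In $R$ the element $z$ is prime, because the quadratic form $q_1$ is not a cube in the fraction field of $\CC[x_1,x_2,x_3]/(q_2)$. The substitution $x_i=z^3x_i'$, $y=z^2y'$ identifies $R[1/z]$ with $A[1/q_2]$, so $R$ is factorial. By Theorem \ref{A}, $R$ has no NCCR.
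\end{eg}

\begin{rmk}
The following rings all have NCCRs \cite{VdB}, and they show that Theorem \ref{A} is sharp. The ring $\CC[x,y,z,w]/(xy-zw)$ is an isolated hypersurface singularity, so the condition on the determinant is needed. The third Veronese subring of $\CC[x,y,z]$ is a $\QQ$-factorial isolated Gorenstein singularity, so the complete intersection hypothesis is needed. The quotient singularity $\CC[x,y,z,w]/(w^2-xyz)$ is a $\QQ$-factorial hypersurface that is singular along three lines, so components of codimension two do occur.
\end{rmk}

\end{document}
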